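\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\title[Bilinear estimates without paraproducts]
{Bilinear estimates in Dirichlet Besov spaces without paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bilinear estimates of Iwabuchi, Matsuyama and
Taniguchi in Besov spaces generated by the Dirichlet Laplacian. The
paraproduct decomposition is replaced by a telescoping sum, whose terms are
controlled by Green's formula. One argument covers the homogeneous and the
inhomogeneous spaces and all exponents, endpoints included.
\end{abstract}

\maketitle

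\section{Introduction}

A basic tool for solving nonlinear equations in Besov spaces is the inequality
\begin{equation}\label{EQ:intro}
\|fg\|_{\dot B^s_{p,q}}\le C\big(\|f\|_{\dot B^s_{p_1,q}}\|g\|_{L^{p_2}}
+\|f\|_{L^{p_3}}\|g\|_{\dot B^s_{p_4,q}}\big),
\end{equation}
in which
\begin{equation}\label{EQ:exponents}
1\le p,p_1,p_2,p_3,p_4,q\le\infty,\qquad
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
\end{equation}
On $\R^n$ it holds for all $s>0$, and it is usually derived from Bony's
paraproduct formula \cite{Bony}. Iwabuchi, Matsuyama and Taniguchi \cite{IMT}
proved \eqref{EQ:intro} and its inhomogeneous counterpart for $0<s<2$ in the
Besov spaces generated by the Dirichlet Laplacian, assuming an
$L^\infty$-estimate for the gradient of the heat semigroup. Our aim is a
simpler proof of their theorem in its full generality.

The proof in \cite{IMT} keeps Bony's formula, which on a domain leads to six
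sums. When $p_2$ or $p_3$ is infinite, it needs a second argument, based on a
classification of the distributions annihilated by all dyadic blocks, on weak*
compactness, and on a Fatou property of the Besov spaces. Taniguchi \cite{Tan}
treats the Neumann Laplacian by the same scheme. Paraproducts built from a
semigroup are used by Bernicot and Frey \cite{BF} for Sobolev spaces with
$1<p<\infty$, and by Bruno \cite{Bruno} for Besov spaces associated with a
conservative semigroup. Bui \cite{Bui} obtains weighted Leibniz rules from
bilinear spectral multipliers; for $s\ge1$ he assumes bounds for all powers of
the operator acting on products of kernels. The results of these four papers
do not contain the theorem of \cite{IMT}.

The frequency gaps in a paraproduct serve to localize the spectrum of a
product. On a domain they do not achieve this, and we dispense with them. Let
$S_k$ be a smooth cut-off to frequencies of size at most $2^k$, and put
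$P_k=S_kf\cdot S_kg$. To estimate the $j$-th dyadic block of $fg$, we write
\[
fg=(fg-P_j)+\sum_{M<k\le j}(P_k-P_{k-1})+P_M .
\]
H\"older's inequality controls the first term. A single lemma, which gains a
factor $4^{k-j}$, controls the sum. The same lemma shows that the block of
$P_M$ tends to zero as $M\to-\infty$. Hence we never need to know whether
$S_Mf$ converges, which is the question behind the second argument of
\cite{IMT}.

The individual devices have earlier sources. The gain of $4^{k-j}$ from the
Leibniz rule for the Laplacian is the key idea of \cite{IMT}, and it appears
in \cite{BF} as the carr\'e du champ identity. The telescoping sum is the one
that Meyer \cite{Meyer} used for composite functions on $\R^n$. Splitting a
function into a small part and a regular part is the classical approximation
approach to Besov spaces (see \cite{Peetre}). What we add is that, arranged in
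this way, these devices give the whole theorem at once. We use no lemma of
\cite{IMT}. We quote only two standard linear facts, valid on every open set:
the Gaussian bound for the heat kernel, and the boundedness of smooth spectral
multipliers, on which the definition of the spaces already rests.

\medskip

Let us recall that definition from \cite{IMT-Besov}. Let $\Omega\subset\R^n$,
$n\ge1$, be open. All integrals and Lebesgue spaces are taken over $\Omega$,
and $\|\cdot\|_r$ is the norm of $L^r$. The Dirichlet Laplacian $\cH=-\Delta$
has domain $\mathcal D(\cH)=\{u\in H^1_0(\Omega):\Delta u\in L^2\}$ and
satisfies Green's formula
\begin{equation}\label{EQ:Green}
\int(\cH u)\,z=\int\nabla u\cdot\nabla z,
\qquad u\in\mathcal D(\cH),\ z\in H^1_0(\Omega).
\end{equation}
Fix a non-negative $\phi_0\in C_0^\infty(\R)$ supported in $[1/2,2]$ such that
the functions $\phi_j=\phi_0(2^{-j}\,\cdot)$, $j\in\Z$, add up to $1$ on
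$(0,\infty)$. Fix also a real $\psi\in C_0^\infty(\R)$ with
$\psi(\lambda^2)=1-\sum_{j\ge1}\phi_j(\lambda)$ for $\lambda\ge0$.

\medskip
\noindent{\bf Definition (Besov norms).}
For $s\in\R$ and $1\le p,q\le\infty$, put
\begin{align*}
\|f\|_{B^s_{p,q}(\cH)}&=\|\psi(\cH)f\|_p
+\big\|\{2^{sj}\|\phi_j(\sqrt{\cH})f\|_p\}_{j\ge1}\big\|_{\ell^q},\\
\|f\|_{\dot B^s_{p,q}(\cH)}&=
\big\|\{2^{sj}\|\phi_j(\sqrt{\cH})f\|_p\}_{j\in\Z}\big\|_{\ell^q}.
\end{align*}

The spaces $B^s_{p,q}(\cH)$ and $\dot B^s_{p,q}(\cH)$ consist of the elements
with finite norm in certain spaces of distributions $\mathcal X'(\Omega)$ and
$\mathcal Z'(\Omega)$, on which the multipliers act by transposition. Every
function in $L^1+L^\infty$ defines such a distribution by integration, and the
multipliers then act as in \eqref{EQ:transpose} below. We shall meet only
functions in $L^1+L^\infty$, so membership in a Besov space will simply mean
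that the norm is finite.

\medskip

The theorem is stated in \S\ref{sec:2}. Three lemmas are proved in
\S\ref{sec:3}, and the theorem is deduced from them in \S\ref{sec:4}. In
\S\ref{sec:5} we note what the proof gives under a weaker gradient estimate.

\section{Statement of result}\label{sec:2}

The only assumption on $\Omega$ is the gradient estimate
\begin{equation}\label{EQ:grad}
\|\nabla e^{-t\cH}f\|_\infty\le Ct^{-1/2}\|f\|_\infty,\qquad f\in L^\infty .
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{IMT}}]\label{thm:main}
Suppose that $0<s<2$ and that the exponents satisfy \eqref{EQ:exponents}.
\begin{itemize}
\item[(i)] If \eqref{EQ:grad} holds for $0<t\le1$, then all
$f\in B^s_{p_1,q}(\cH)\cap L^{p_3}$ and $g\in B^s_{p_4,q}(\cH)\cap L^{p_2}$
satisfy
\[
\|fg\|_{B^s_{p,q}(\cH)}\le C\big(\|f\|_{B^s_{p_1,q}(\cH)}\|g\|_{p_2}
+\|f\|_{p_3}\|g\|_{B^s_{p_4,q}(\cH)}\big).
\]
\item[(ii)] If \eqref{EQ:grad} holds for all $t>0$, then all
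$f\in\dot B^s_{p_1,q}(\cH)\cap L^{p_3}$ and
$g\in\dot B^s_{p_4,q}(\cH)\cap L^{p_2}$ satisfy
\[
\|fg\|_{\dot B^s_{p,q}(\cH)}\le C\big(\|f\|_{\dot B^s_{p_1,q}(\cH)}\|g\|_{p_2}
+\|f\|_{p_3}\|g\|_{\dot B^s_{p_4,q}(\cH)}\big).
\]
\end{itemize}
In both cases $C$ is independent of $f$ and $g$.
\end{thm}

Here $fg$ is the pointwise product; the proof shows that it lies in
$L^p+L^\infty$. We do not need $\Omega$ to be connected.

The hypothesis of (ii) is satisfied by the whole space, the half space and
bounded $C^{2,\alpha}$ domains, and that of (i) by all uniformly
$C^{2,\alpha}$ domains (see \cite[\S2]{IMT} and the references there). Some
upper bound on $s$ is needed in general; see \cite[Appendix A]{IMT}, and
Iwabuchi \cite{Iwa} for the optimal range in Sobolev spaces on the half space.

\section{Preliminaries}\label{sec:3}

In this section and the next, the hypothesis of either (i) or (ii) is in
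force. We write $E=L^1\cap L^\infty$. Constants $C$ never depend on the
functions involved or on the dyadic indices.

\subsection{Spectral multipliers and approximation of the identity}

We begin with the two facts that we quote.

\begin{prop}\label{prop:known}
On any open set $\Omega$ the following hold.
\begin{itemize}
\item[(a)] {\rm(See \cite{Davies}.)} The operator $e^{-t\cH}$ has a smooth
kernel $K_t$, and
\[
0\le K_t(x,y)\le(4\pi t)^{-n/2}e^{-|x-y|^2/(4t)}.
\]
\item[(b)] {\rm(\cite[Theorem 1.1]{IMT-bdd}.)} For real
$\Phi\in C_0^\infty(\R)$, $1\le a\le b\le\infty$ and $t>0$,
\begin{equation}\label{EQ:mult}
\|\Phi(t\cH)f\|_b\le C\,t^{-\frac n2(\frac1a-\frac1b)}\|f\|_a,
\end{equation}
with $C$ independent of $t$ and $f$.
\end{itemize}
\end{prop}

In particular $\Phi(t\cH)$ maps $E$ into $E\cap\mathcal D(\cH)$. Its action on
$L^1+L^\infty$ is determined by
\begin{equation}\label{EQ:transpose}
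\int\big(\Phi(t\cH)f\big)\,h=\int f\,\Phi(t\cH)h,\qquad h\in E,
\end{equation}
and composition of these operators corresponds to multiplication of symbols.

To treat (i) and (ii) together, we put
\[
S_k=\begin{cases}
0&\text{in case (i) when }k<0,\\
\psi(4^{-k}\cH)&\text{otherwise,}
\end{cases}
\qquad Q_k=S_k-S_{k-1}\qquad(k\in\Z).
\]
Then $Q_k=\phi_k(\sqrt{\cH})$, except that in case (i) we have
$Q_0=\psi(\cH)$ and $Q_k=0$ for $k<0$. So in either case the relevant Besov
norm of $f$ is, up to a factor of at most $2$,
\begin{equation}\label{EQ:norm}
\big\|\{2^{sk}\|Q_kf\|_p\}_{k\in\Z}\big\|_{\ell^q}.
\end{equation}
By \eqref{EQ:mult}, $S_k$ and $Q_k$ are uniformly bounded on each $L^r$, and
$S_k$ maps $L^r$ into $L^\infty$. Since $\psi=1$ on $[0,1]$ and $\psi=0$ on
$[4,\infty)$,
\begin{equation}\label{EQ:reproduce}
S_{k+1}S_l=S_l\qquad\text{for }l\le k.
\end{equation}
Finally, let $\chi(\lambda)=\lambda^{-1}\phi_0(\sqrt\lambda)$ for $\lambda>0$,
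extended by zero, and put $R_k=4^{-k}\chi(4^{-k}\cH)$. Then \eqref{EQ:mult}
gives, for $h\in E$ and $1\le r\le\infty$,
\begin{equation}\label{EQ:R}
\cH R_kh=\phi_k(\sqrt{\cH})h,\qquad \|R_kh\|_r\le C4^{-k}\|h\|_r .
\end{equation}

\begin{lem}\label{lem:tail}
If $f\in L^1+L^\infty$, $1\le r\le\infty$ and $j\in\Z$, then
\[
\|f-S_jf\|_r\le\sum_{k>j}\|Q_kf\|_r .
\]
\end{lem}

\begin{proof}
Let $h\in C_0^\infty(\Omega)$. For $k\ge1$ we have $Q_kh=R_k\cH h$, which is
$O(4^{-k})$ in both $L^1$ and $L^\infty$ by \eqref{EQ:R}. Hence $S_Nh$
converges in both spaces as $N\to\infty$, and the limit is $h$ by the spectral
theorem. By \eqref{EQ:transpose}, $S_Nf\to f$ in $\mathscr D'(\Omega)$. Thus
$f-S_jf=\sum_{k>j}Q_kf$ in $\mathscr D'(\Omega)$, and the inequality follows.
\end{proof}

\subsection{Gradient estimates}

The next lemma is the only place where \eqref{EQ:grad} is used. Its
$L^1$-endpoint is known \cite[Theorem 1.2]{IMT-bdd}, but we give a direct
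proof. The idea of testing a positive solution against a power of itself goes
back to Stein \cite{Stein}; see also Coulhon and Duong \cite{CD}.

\begin{lem}\label{lem:Bernstein}
For $f\in E$, $1\le r\le\infty$ and $k\in\Z$,
\[
\|S_kf\|_r+2^{-k}\|\nabla S_kf\|_r+4^{-k}\|\cH S_kf\|_r\le C\|f\|_r .
\]
\end{lem}

\begin{proof}
We may assume $S_k=\psi(t\cH)$ with $t=4^{-k}$, so that \eqref{EQ:grad} holds
for this $t$. The first and third terms are covered by \eqref{EQ:mult}.

Fix $y\in\Omega$ and let $u=K_t(\cdot,y)=e^{-t\cH/2}K_{t/2}(\cdot,y)$. Then
$u\in\mathcal D(\cH)$, and the spectral theorem and the Gaussian bound give
\[
\|\cH u\|_2\le Ct^{-1-n/4},\qquad \|\sqrt u\|_2\le1,\qquad
\|\sqrt u\|_1\le Ct^{n/4}.
\]
For $\ep>0$, the function $z=\sqrt{u+\ep}-\sqrt\ep$ belongs to $H^1_0(\Omega)$
and satisfies $0\le z\le\sqrt u$. By \eqref{EQ:Green},
\[
\int\frac{|\nabla u|^2}{2\sqrt{u+\ep}}=\int(\cH u)\,z\le Ct^{-1-n/4}.
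\]
Let $\ep\downarrow0$. Since $\nabla u=0$ wherever $u=0$, the Cauchy--Schwarz
inequality yields
\[
\|\nabla u\|_1^2\le\|\sqrt u\|_1\int_{\{u>0\}}\frac{|\nabla u|^2}{\sqrt u}
\le Ct^{-1}.
\]
This is uniform in $y$, so $\|\nabla e^{-t\cH}\|_{L^1\to L^1}\le Ct^{-1/2}$ by
Fubini's theorem. By \eqref{EQ:grad} and the Riesz--Thorin theorem, the same
bound holds in $L^r$. It remains to write $S_k=e^{-t\cH}\Phi(t\cH)$ with
$\Phi(\lambda)=e^\lambda\psi(\lambda)$ and to apply \eqref{EQ:mult}.
\end{proof}

\subsection{Products of low-frequency functions}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:product}
Let $1\le a,b,r\le\infty$ with $1/r=1/a+1/b$. For $f\in L^a$, $g\in L^b$ and
$j,k\in\Z$,
\[
\|Q_j(S_kf\cdot S_kg)\|_r\le C\,4^{k-j}\|f\|_a\|g\|_b .
\]
\end{lem}

\begin{proof}
For $j\le k$ this follows from H\"older's inequality. We may therefore assume
that $j>k$ and $S_k\ne0$, and then $Q_j=\phi_j(\sqrt{\cH})$. By duality it is
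enough to prove
\begin{equation}\label{EQ:trilinear}
\Big|\int S_kf\cdot S_kg\cdot Q_jh\Big|
\le C\,4^{k-j}\|f\|_a\|g\|_b\|h\|_{r'},\qquad h\in E,
\end{equation}
where $r'$ is conjugate to $r$. The integral equals
$\int f\,S_k(S_kg\cdot Q_jh)$, and $S_k(S_kg\cdot Q_jh)\in E$. By dominated
convergence it suffices to treat the truncations
$f\mathbf 1_{\{|x|\le m,\,|f|\le m\}}$ of $f$. The same applies to $g$, so we
may assume $f,g\in E$.

Now $u=S_kf$, $v=S_kg$ and $w=R_jh$ belong to $\mathcal D(\cH)\cap L^\infty$,
and $\cH w=Q_jh$. Since $H^1_0(\Omega)\cap L^\infty$ is an algebra, $uv$, $vw$
and $uw$ are admissible test functions in \eqref{EQ:Green}. Hence
\begin{align*}
\int uv\,\cH w&=\int\nabla(uv)\cdot\nabla w\\
&=\int\big(\nabla u\cdot\nabla(vw)+\nabla v\cdot\nabla(uw)
-2w\,\nabla u\cdot\nabla v\big)\\
&=\int\big(v\,\cH u+u\,\cH v-2\,\nabla u\cdot\nabla v\big)\,w .
\end{align*}
By Lemma \ref{lem:Bernstein} and H\"older's inequality, the last bracket has
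$L^r$-norm at most $C4^k\|f\|_a\|g\|_b$. By \eqref{EQ:R},
$\|w\|_{r'}\le C4^{-j}\|h\|_{r'}$. This proves \eqref{EQ:trilinear}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:4}

Let $f$ and $g$ be as in the theorem, and put
\[
P_k=S_kf\cdot S_kg\in L^\infty,\qquad
c_k=\|Q_kf\|_{p_1}\|g\|_{p_2}+\|f\|_{p_3}\|Q_kg\|_{p_4}.
\]
By \eqref{EQ:norm}, the $\ell^q$-norm of $\{2^{sk}c_k\}$ is bounded by the
right-hand side of the desired inequality. Fix $j\in\Z$.

\medskip
\noindent{\bf High frequencies.}
We have $fg-P_j=(f-S_jf)\,g+S_jf\,(g-S_jg)$. H\"older's inequality and Lemma
\ref{lem:tail} give
\begin{equation}\label{EQ:high}
\|fg-P_j\|_p\le C\sum_{k>j}c_k .
\end{equation}
The sum is finite because $s>0$. In particular $fg\in L^p+L^\infty$.

\medskip
\noindent{\bf Low frequencies.}
We have $P_k-P_{k-1}=Q_kf\cdot S_kg+S_{k-1}f\cdot Q_kg$. By
\eqref{EQ:reproduce}, all four factors are fixed by $S_{k+1}$. We apply Lemma
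\ref{lem:product} at level $k+1$, with $(a,b)=(p_1,p_2)$ for the first product
and $(a,b)=(p_3,p_4)$ for the second, and obtain
\[
\|Q_j(P_k-P_{k-1})\|_p\le C\,4^{k-j}c_k .
\]
The same lemma with $a=b=\infty$, followed by \eqref{EQ:mult}, gives for
$M\le0$
\begin{equation}\label{EQ:bottom}
\|Q_jP_M\|_\infty\le C\,4^{M-j}\|S_Mf\|_\infty\|S_Mg\|_\infty
\le C\,4^{M-j}\|f\|_{p_3}\|g\|_{p_2}.
\end{equation}
This tends to zero as $M\to-\infty$. Therefore
$Q_jP_j=\sum_{k\le j}Q_j(P_k-P_{k-1})$ almost everywhere, and Minkowski's
inequality yields
\begin{equation}\label{EQ:low}
\|Q_jP_j\|_p\le C\sum_{k\le j}4^{k-j}c_k .
\end{equation}

\medskip
\noindent{\bf Summation.}
Since $Q_j$ is uniformly bounded on $L^p$, \eqref{EQ:high} and \eqref{EQ:low}
give
\[
2^{sj}\|Q_j(fg)\|_p\le C\sum_{k\in\Z}\kappa_{j-k}\,2^{sk}c_k,
\qquad \kappa_m=\min\{2^{sm},2^{(s-2)m}\}.
\]
The sequence $\{\kappa_m\}_{m\in\Z}$ is summable because $0<s<2$. Young's
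inequality $\ell^1*\ell^q\subset\ell^q$ and \eqref{EQ:norm} now prove both (i)
and (ii). \qed

\section{A final remark}\label{sec:5}

It is observed in \cite[\S2]{IMT} that a weaker gradient estimate gives the
theorem for a restricted range of exponents. The proof above covers this as
well. Let $2\le\rho\le\infty$, assume \eqref{EQ:grad} with $L^\rho$ in place of
$L^\infty$, and let $p_1,p_2,p_3,p_4\le\rho$. Then Lemma \ref{lem:Bernstein}
holds for $r\le\rho$ and Lemma \ref{lem:product} holds for $a,b\le\rho$, with
the same proofs. In \S\ref{sec:4} we only have to replace \eqref{EQ:bottom} by
\[
\|Q_jP_M\|_{\rho/2}\le C\,4^{M-j}\|S_Mf\|_\rho\|S_Mg\|_\rho
\le C\,4^{M-j}\|f\|_{p_3}\|g\|_{p_2},\qquad M\le0 .
\]
The right-hand side is summable over $M\le0$, so again $Q_jP_M\to0$ almost
everywhere, and both assertions of Theorem \ref{thm:main} follow. For $\rho=2$
the assumption holds on every open set, since
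$\|\nabla e^{-t\cH}f\|_2=\|\cH^{1/2}e^{-t\cH}f\|_2\le Ct^{-1/2}\|f\|_2$.

\end{document}
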